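\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\al}{\alpha}
\newcommand{\Ga}{\Gamma}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}

\title[Uniform energy bounds by duality]{Uniform energy bounds for 2D quasilinear waves by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Small compactly supported solutions of two-dimensional quasilinear wave equations with a quadratic null
nonlinearity are global, and their highest order energy is bounded in time. The bound was proved by Dong,
LeFloch and Lei with a conformal energy on hyperboloids, and by D.~Li without Lorentz boosts, using a normal
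form and Littlewood--Paley theory. We give a short proof which needs none of these tools and no Lorentz boosts.
It uses one energy identity twice: forward in time for the solution, and backward in time for the adjoint of the
linearized equation.
\end{abstract}

\maketitle

\section{Introduction}

Write $\square=\pa_{tt}-\Delta$ for the wave operator on $\R^{1+2}$. This note concerns the Cauchy problem
\begin{equation}\label{eq:main}
\begin{cases}
\square u=g^{kij}\pa_k u\,\pa_{ij}u, \qquad t>2,\quad x\in\R^2;\\
(u,\pa_t u)|_{t=2}=(f_1,f_2).
\end{cases}
\end{equation}
Repeated indices are summed over $0,1,2$, with $\pa_0=\pa_t$. The real constants $g^{kij}=g^{kji}$ obey the null
condition
\begin{equation}\label{null}
g^{kij}\om_k\om_i\om_j=0\qquad\text{whenever }\om=(-1,\cos\theta,\sin\theta).
\end{equation}
Alinhac \cite{Al01} introduced the ghost weight method and proved that \eqref{eq:main} has a global solution for
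small compactly supported data. His bound for the highest order energy grows like a small power of $t$. This
raised the question whether the growth really occurs, in the spirit of the ``blowup at infinity'' of \cite{Al03}.

Uniform bounds were first found for special null forms, by Cai, Lei and Masmoudi \cite{CLM} and by Cheng, Li and Xu
\cite{CLX}. Under the general condition \eqref{null} we know of two proofs. Dong, LeFloch and Lei \cite{DLL} commute
the equation with the Lorentz boosts $t\pa_i+x_i\pa_t$, prove a quasilinear conformal energy estimate on
hyperboloids, deduce a bound for the hyperboloidal energy, and transfer it to the slices $t=\mathrm{const}$.
Since boosts are unavailable in many related problems, it is desirable to do without them. Global existence without
boosts is due to Zha \cite{Zha} for fully symmetric $g^{kij}$, and to Cheng, Li, Xu and Zha \cite{CLXZ} in general.
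Li \cite{Li} then obtained the uniform bound without boosts. He splits the critical term into a radial part, treated
by a normal form transformation, and an angular part, treated by a frequency localized energy and a series of
Littlewood--Paley commutator estimates.

Our aim is an elementary proof of Li's theorem, in the following form.

\begin{thm}\label{thm:main}
Assume \eqref{null} and let $m\ge4$ be an integer. There are $\eps_0,C>0$, depending only on $g^{kij}$ and $m$, with
the following property. If $f_1\in H^{m+1}(\R^2)$ and $f_2\in H^m(\R^2)$ are supported in $\{|x|\le1\}$ and
$\eps:=\|f_1\|_{H^{m+1}}+\|f_2\|_{H^m}<\eps_0$, then \eqref{eq:main} has a unique global solution, and
\begin{equation}\label{goal}
\sup_{t\ge2}\sum_{|\al|\le m}\|\pa\Ga^\al u(t,\cdot)\|_{L^2(\R^2)}\le C\eps .
\end{equation}
Here $\Ga=\{\pa_t,\pa_1,\pa_2,\pa_\theta,t\pa_t+r\pa_r\}$.
\end{thm}

\begin{rem}
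The theorem in \cite{Li} assumes $m\ge5$; the range $m\ge4$ is that of \cite{DLL}. Our proof uses no Lorentz boosts,
and it includes global existence. Apart from Sobolev embeddings, only the classical local theory is quoted.
\end{rem}

The proof has three steps (the notation is fixed in Section 2).

Step 1. Decay. The weighted derivatives $(t-r)\pa$ take the place of the boosts. We control all their powers at once by
iterating an inequality of Klainerman and Sideris \cite{KS}. A single weighted Sobolev inequality then gives all the
decay we need.

Step 2. The energy estimate. For $v=\Ga^\al u$ with $|\al|\le m$ we use the ordinary energy, with no weight. Every
error term is $O(t^{-3/2})$ except $\int|\pa^2u||Tv||\pa v|\,dx$, where $T$ denotes the derivatives tangent to the
outgoing cones. This term is $O(t^{-3/2}\|\Ga^{\le m+1}u\|_2)$. It is therefore enough to show that
\begin{equation}\label{extra}
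\|\Ga^{\le m+1}u(t,\cdot)\|_2\lesssim\eps\, t^{1/4}.
\end{equation}

Step 3. Duality. The nonlinearity is a divergence. Hence $z=\Ga^\al u$, $|\al|\le m+1$, solves $Pz=\pa_lF^l$, where
$P$ is the linearized operator and $F$ involves only $\pa\Ga^{\le m}u$. We test this equation against the solution of
\[
P^*y=0,\qquad (y,\pa_ty)|_{t=\tau}=(0,z(\tau)).
\]
No derivative is lost, and $F^l\pa_ly$ is a trilinear null form. The operator $P^*$ has the same null structure as $P$,
so the identity of Step 2, multiplied by $(t(t-r))^{1/4}$, controls $y$. This gives \eqref{extra}.

The idea of estimating one more vector field in a norm with one less derivative is not ours. Li \cite{Li} bounds
$\|\langle\na\rangle^{-1}\pa\Ga^{\le m+1}u\|_2$, and the conformal energy plays the same role in \cite{DLL}.
A second application of the Klainerman--Sideris inequality appears in \cite{CLXZ,Li}. The weight in Step 3 is a
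variant of Alinhac's ghost weight; for powers of $t-r$ as energy weights see \cite{LR}. Divergence structure has been
used for these equations in \cite{CLM,HYY}, and deriving $L^2$ bounds from energy estimates for the adjoint is a classical
device of linear theory. What we add is the observation that this device preserves the null structure and so yields
\eqref{extra} directly.

Section 2 contains four elementary lemmas. Section 3 carries out Steps 1 and 2 and proves the theorem, granted the estimate
of Step 3. That estimate is proved in Section 4.

\section{Preliminaries}

\subsection*{Notation}
Constants in $\lesssim$ and $\sim$ depend only on the number of derivatives and on the constant tensors involved, and never
on time. We write $\|\cdot\|_2$ for the norm of $L^2_x(\R^2)$, $\pa=(\pa_0,\pa_1,\pa_2)$, $\na=(\pa_1,\pa_2)$, $r=|x|$, and
\[
\pa_\theta=x_1\pa_2-x_2\pa_1,\qquad L_0=t\pa_t+r\pa_r,\qquad
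\om=(-1,x_1/r,x_2/r),\qquad T_i=\pa_i+\om_i\pa_t .
\]
Thus $T_0=0$ and $|Tf|^2=(\pa_tf+\pa_rf)^2+r^{-2}(\pa_\theta f)^2$. The symbol $\Ga^\al$ denotes a product, in any order, of
$|\al|$ fields from $\{\pa_0,\pa_1,\pa_2,\pa_\theta,L_0\}$, and $\Ga^{\le k}=(\Ga^\al)_{|\al|\le k}$. Each $[\Ga,\pa_i]$ is a
constant linear combination of $\pa_0,\pa_1,\pa_2$. We have $\square L_0=(L_0+2)\square$, and the other fields commute with
$\square$. Set
\[
\rho=t-r,\qquad K_\tau=\{(t,x):\ 2\le t\le\tau,\ \rho\ge1\}.
\]
All pointwise inequalities are meant in $K_\tau$, where $1\le\rho\le t$. A function is \emph{admissible} if it is smooth on
$[2,\tau]\times\R^2$ and supported in $K_\tau$.

We shall use the pointwise norms
\[
|f|_k=\sum_{j+|\al|\le k}\rho^j|\pa^j\Ga^\al f| .
\]
Commuting $\pa$ with $\Ga$ gives
\begin{equation}\label{rules}
\rho^j|\pa^j\Ga^\al f|_k\lesssim|f|_{k+j+|\al|},\qquad |f|_{k+1}\lesssim|\Ga^{\le k+1}f|+\rho|\pa f|_k .
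\end{equation}
Moreover,
\begin{equation}\label{good}
|Tf|\lesssim t^{-1}|f|_1 .
\end{equation}
For $r\le t/2$ this holds because $\rho\ge t/2$. For $r\ge t/2$ it follows from $t(\pa_t+\pa_r)=L_0+\rho\pa_r$.

\subsection*{Local theory}
We use the following standard facts; see \cite{HKM}, \cite[Chapter VI]{Ho} and \cite[Chapter I]{So}. There is $\kappa>0$,
depending on $g^{kij}$, such that for data as in Theorem \ref{thm:main} with $\eps$ small, \eqref{eq:main} has a unique solution in
$\bigcap_{k=0}^{m+1}C^k([2,\tau];H^{m+1-k})$ for some $\tau>2$. It can be continued as long as $|\pa u|\le\kappa$ and
$\|u\|_{H^{m+1}}+\|\pa_tu\|_{H^m}$ stays bounded. It is supported in $K_\tau$, and it is smooth if the data are smooth.
Solving the equation for $\pa_{tt}u$ and using the Sobolev product estimates gives
\begin{equation}\label{data}
\|\pa^{\le m+1}u(2,\cdot)\|_2\lesssim\eps .
\end{equation}
Also, a linear wave equation whose coefficients are smooth, constant for large $|x|$, and close to those of $\square$ in the
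principal part, has a smooth solution in either time direction for any $C_c^\infty$ Cauchy data.

The first lemma combines a Hardy inequality going back to Lindblad \cite{Lin} with an inequality of Klainerman--Sobolev type.

\begin{lem}[Hardy and Sobolev]\label{lem:HS}
For admissible $f$ and $k\ge0$,
\begin{align}
\big\|\rho^{-1}|f|_k\big\|_2&\lesssim\big\||\pa f|_k\big\|_2,\label{hardy}\\
|f|_k&\lesssim t^{-1/2}\rho^{1/2}\,\big\||\pa f|_{k+1}\big\|_2 .\label{sob}
\end{align}
\end{lem}

\begin{proof}
Since $\pa_r\rho^{-1}=\rho^{-2}$, every admissible $w$ satisfies
\[
\int\frac{w^2}{\rho^2}\,r\,dr=-\int\frac{w^2+2rw\pa_rw}{\rho}\,dr\le2\int\frac{|w|}{\rho}|\pa_rw|\,r\,dr .
\]
Hence $\|\rho^{-1}w\|_2\le2\|\pa_rw\|_2$. Taking $w=\Ga^\al f$ and using \eqref{rules}, we get \eqref{hardy}.

Now let $w$ be a component of $\pa^j\Ga^\al f$ with $j+|\al|\le k$, and let $M=\||\pa f|_{k+1}\|_2$. By \eqref{rules} and
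\eqref{hardy},
\[
\|\rho^{j-1}\pa_\theta^{\le1}w\|_2+\|\rho^j\na\pa_\theta^{\le1}w\|_2+\|\rho^{j+1}\na^2w\|_2\lesssim M .
\]
We must show $t\rho^{2j-1}w^2\lesssim M^2$. On the disk $D=\{r\le t/2\}$ we have $\rho\sim t$, and the claim follows from the
rescaled Sobolev inequality $t\|w\|_{L^\infty(D)}\lesssim\sum_{i\le2}t^i\|\na^iw\|_{L^2(D)}$. For $r_0\ge t/2$ and
$W\in\{w,\pa_\theta w\}$, integration of $\pa_r(\rho^{2j-1}W^2)$ gives
\[
t\int_0^{2\pi}\rho^{2j-1}W^2\Big|_{r=r_0}d\theta\lesssim
\int_0^{2\pi}\!\!\int_{r_0}^{t-1}\big(\rho^{2j-2}W^2+\rho^{2j}(\pa_rW)^2\big)\,r\,dr\,d\theta\lesssim M^2 .
\]
The embedding $H^1(\mathbb S^1)\subset L^\infty(\mathbb S^1)$ completes the proof.
\end{proof}

\begin{lem}[Iterated Klainerman--Sideris inequality]\label{lem:KS}
For admissible $f$ and $k\ge1$,
\[
\big\||\pa f|_k\big\|_2\lesssim\|\pa\Ga^{\le k}f\|_2+t\,\big\||\square f|_{k-1}\big\|_2 .
\]
\end{lem}

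\begin{proof}
Let $w$ be admissible and $x^\perp=(-x_2,x_1)$. Expanding the right side verifies the identity
\[
(t^2-r^2)\Delta w=tL_0\pa_tw-x\cdot L_0\na w-x^\perp\cdot\pa_\theta\na w-t^2\square w .
\]
Thus $\rho|\Delta w|\lesssim|\pa\Ga^{\le1}w|+t|\square w|$. Next, multiply
$|\na^2w|^2-(\Delta w)^2=\na\cdot(\na^2w\,\na w-\Delta w\,\na w)$ by $\rho^{2j+2}$ and integrate by parts. This gives
\[
\|\rho^{j+1}\na^2w\|_2^2\le\|\rho^{j+1}\Delta w\|_2^2+C\|\rho^j\na w\|_2\|\rho^{j+1}\na^2w\|_2 .
\]
Finally, applying $t\pa_t=L_0-x\cdot\na$ first to $\na w$ and then to $\pa_tw$ gives
$\rho|\pa^2w|\lesssim\rho|\na^2w|+|\pa\Ga^{\le1}w|$. Together these yield
\begin{equation}\label{KS1}
\|\rho^{j+1}\pa^2w\|_2\lesssim\|\rho^j\pa\Ga^{\le1}w\|_2+t\|\rho^j\square w\|_2,\qquad j\ge0 .
\end{equation}
Put $X_j=\|\rho^j\pa^{j+1}\Ga^{\le k-j}f\|_2$. For $0\le j<k$, \eqref{KS1} with $w=\pa^j\Ga^{\le k-j-1}f$ shows that
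$X_{j+1}\lesssim X_j+t\||\square f|_{k-1}\|_2$. Since $\||\pa f|_k\|_2\lesssim X_0+\dots+X_k$, the lemma follows.
\end{proof}

Call a constant tensor $c=(c^{lij})$ \emph{null} if it satisfies \eqref{null}. No symmetry is required, and permuting the indices
of a null tensor gives a null tensor. Define
\[
B_c(f,h)=\pa_l\big(c^{lij}\pa_if\,\pa_jh\big).
\]

\begin{lem}[Null forms]\label{lem:null}
Let $c$ be null and $\varphi,f,h$ smooth. Then
\begin{align}
|c^{lij}\pa_l\varphi\,\pa_if\,\pa_jh|&\lesssim|T\varphi||\pa f||\pa h|+|\pa\varphi|\big(|Tf||\pa h|+|\pa f||Th|\big),\label{n1}\\
|c^{lij}\pa_{li}f\,\pa_jh|&\lesssim|T\pa f||\pa h|+|\pa^2f||Th|,\label{n2}\\
|B_c(f,h)|&\lesssim(t\rho)^{-1}\big(|\pa f|_1|h|_1+|f|_1|\pa h|_1\big).\label{n3}
\end{align}
For each of the five fields $\Ga$ there is a null tensor $c'$ such that
\begin{equation}\label{leib}
\Ga B_c(f,h)=B_c(\Ga f,h)+B_c(f,\Ga h)+B_{c'}(f,h).
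\end{equation}
\end{lem}

\begin{proof}
We have $\pa_if=-\om_i\pa_tf+T_if$ and $\pa_{li}f=\om_l\om_i\pa_{tt}f+T_l\pa_if-\om_lT_i\pa_tf$. After substitution, the term
with no $T$ vanishes by the null condition. This proves \eqref{n1} and \eqref{n2}. Then \eqref{n3} follows from \eqref{n2},
\eqref{good} and $|\pa w|\le\rho^{-1}|w|_1$.

The Leibniz rule gives \eqref{leib}, where $c'$ collects the commutators of $\Ga$ with the three derivatives in $B_c$. For
translations $c'=0$, and for $L_0$ we get $c'=-3c$. Since $[\pa_\theta,\pa_1]=-\pa_2$ and $[\pa_\theta,\pa_2]=\pa_1$, for
$\pa_\theta$ we get $(c')^{lij}\om_l\om_i\om_j=\frac{d}{d\theta}(c^{lij}\om_l\om_i\om_j)=0$.
\end{proof}

The last lemma is the usual energy identity for the multiplier $\pa_tw$, with the null structure displayed as in the ghost
weight method \cite{Al01,CLXZ}. We allow a nonsymmetric matrix $A$, so that the lemma applies both to an operator and to its adjoint.

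\begin{lem}[Energy identity]\label{lem:en}
Let $c$ be null and $u,w$ smooth. With $\eta=\operatorname{diag}(1,-1,-1)$, put $A^{lj}=\eta^{lj}-c^{lij}\pa_iu$ and
\[
J^l=(A^{lj}+A^{jl})\pa_jw\,\pa_tw-\eta^{l0}A^{ij}\pa_iw\,\pa_jw .
\]
Then
\begin{align}
\big|J^0-|\pa w|^2\big|&\lesssim|\pa u||\pa w|^2,\label{e1}\\
\big|\om_lJ^l+|Tw|^2\big|&\lesssim|\pa u||Tw|^2+|Tu||\pa w|^2,\label{e2}\\
\big|\pa_lJ^l-2\pa_tw\,\pa_l(A^{lj}\pa_jw)\big|&\lesssim|T\pa u||\pa w|^2+|\pa^2u||Tw||\pa w| .\label{e3}
\end{align}
\end{lem}

\begin{proof}
If $A=\eta$ then $J^0=|\pa w|^2$, which gives \eqref{e1}. Since $\om_0=-1$,
\[
\om_lJ^l=A^{lj}T_lw\,T_jw-A^{lj}\om_l\om_j(\pa_tw)^2 .
\]
Here $\eta^{lj}T_lwT_jw=-|Tw|^2$, and $A^{lj}\om_l\om_j=-c^{lij}\om_l\om_jT_iu$ by the null condition. This proves \eqref{e2}.
Direct differentiation gives
\[
\pa_lJ^l-2\pa_tw\,\pa_l(A^{lj}\pa_jw)=(\pa_lA^{jl}-\pa_lA^{lj})\pa_jw\,\pa_tw-(\pa_tA^{lj})\pa_lw\,\pa_jw .
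\]
The right side equals $(c^{lij}-c^{jil})\pa_{li}u\,\pa_jw\,\pa_tw+c^{lij}\pa_lw\,\pa_i(\pa_tu)\,\pa_jw$, so \eqref{e3} follows from
\eqref{n2} and \eqref{n1}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Until the last paragraph of this section we assume that the data are smooth. Let $u$ be the solution on $[2,\tau]$; it is admissible. Set
\[
E_m(t)=\|\pa\Ga^{\le m}u(t)\|_2^2,\qquad
\delta=\delta(\tau)=\sup_{2\le t\le\tau}\Big(\big\||\pa u|_m(t)\big\|_2+t^{-1/4}\|\Ga^{\le m+1}u(t)\|_2\Big).
\]
Note that $E_m\lesssim\delta^2$. We shall find $\delta_0\in(0,1)$ and $C_0$, independent of $\tau$, such that
\begin{equation}\label{boot}
\delta\le\delta_0\quad\Longrightarrow\quad\delta\le C_0(\eps+\delta^{3/2}).
\end{equation}
So assume $\delta\le\delta_0$, with $\delta_0$ sufficiently small. By \eqref{sob} and \eqref{rules},
\begin{equation}\label{decay}
\rho^{-1}|u|_{m-1}+|\pa u|_{m-2}\lesssim\delta\,(t\rho)^{-1/2}.
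\end{equation}
In particular, using \eqref{good},
\begin{equation}\label{decay2}
|\pa u|+\rho|\pa^2u|\lesssim\delta\,(t\rho)^{-1/2},\qquad \rho^{-1}|Tu|+|T\pa u|\lesssim\delta\,t^{-3/2}.
\end{equation}

\subsection{The equation in divergence form}
The tensor $\gamma^{lij}=\frac12(g^{ilj}+g^{jli}-g^{lij})$ is null and symmetric in $i,j$. We have
\[
B_\gamma(u,u)=g^{ilj}\pa_iu\,\pa_{lj}u+g^{ilj}\pa_{il}u\,\pa_ju-g^{lij}\pa_{li}u\,\pa_ju ,
\]
and the last two terms cancel. Thus \eqref{eq:main} reads $\square u=B_\gamma(u,u)$. The linearized operator is
\[
Pw=\square w-2B_\gamma(u,w)=\pa_l(A^{lj}\pa_jw),\qquad A^{lj}=\eta^{lj}-2\gamma^{lij}\pa_iu .
\]
If $n\ge1$ and $|\al|\le n$, then
\begin{equation}\label{comm}
P\Ga^\al u=\sum_{\substack{|\al_1|+|\al_2|\le n\\ |\al_1|,|\al_2|\le n-1}}B_c(\Ga^{\al_1}u,\Ga^{\al_2}u),
\end{equation}
with null tensors $c$ depending on $\al,\al_1,\al_2$. Indeed, $Pu=-B_\gamma(u,u)$. For $|\al|\ge1$ we apply \eqref{leib} repeatedly.
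The only terms of $\square\Ga^\al u$ in which one factor carries $|\al|$ fields are $B_\gamma(\Ga^\al u,u)$ and
$B_\gamma(u,\Ga^\al u)$, and these have been absorbed into $P$.

\subsection{The lower order terms}
For $0\le p,q\le m-1$ with $p+q\le m$, we claim that
\begin{equation}\label{prod}
\big\|\rho^{-1}|u|_{p+1}|\pa u|_{q+1}\big\|_2\lesssim\delta^2t^{-1/2}.
\end{equation}
If $p\le m-2$, bound $\rho^{-1}|u|_{p+1}$ by \eqref{decay} and put $|\pa u|_{q+1}$ in $L^2$. If $p=m-1$, then $q+1\le2\le m-2$.
In this case bound $|\pa u|_{q+1}$ by \eqref{decay} and use \eqref{hardy} for $\rho^{-1}|u|_m$.

It follows that
\begin{equation}\label{source}
\|P\Ga^{\le m}u\|_2+\big\||\square u|_{m-1}\big\|_2\lesssim\delta^2t^{-3/2}.
\end{equation}
For the first term, combine \eqref{comm} for $n=m$ with \eqref{n3} and \eqref{prod}. For the second, let $j+|\al|\le m-1$. By
\eqref{leib}, $\rho^j\pa^j\Ga^\al\square u$ is a sum of terms
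\[
\rho^{j_1+j_2}B_c(\pa^{j_1}\Ga^{\al_1}u,\pa^{j_2}\Ga^{\al_2}u),\qquad j_1+j_2=j,\quad|\al_1|+|\al_2|\le|\al| .
\]
By \eqref{n3} and \eqref{rules}, each is $\lesssim(t\rho)^{-1}\sum_{p+q\le m-1}|u|_{p+1}|\pa u|_{q+1}$, and \eqref{prod} applies again.

\subsection{The energy estimate}
Let $v=\Ga^\al u$ with $|\al|\le m$, and let $J$ be as in Lemma \ref{lem:en} with $c=2\gamma$ and $w=v$. By \eqref{decay2} and
\eqref{good}, and because the translations are among the fields $\Ga$,
\[
|T\pa u||\pa v|+|\pa^2u||Tv|\lesssim\delta t^{-3/2}\big(|\pa v|+\rho^{-1}|v|_1\big)\lesssim\delta t^{-3/2}|\Ga^{\le m+1}u| .
\]
Therefore \eqref{e3} and \eqref{source} give
\[
\Big|\frac{d}{dt}\int J^0\,dx\Big|\lesssim\Big(\|Pv\|_2+\delta t^{-3/2}\|\Ga^{\le m+1}u\|_2\Big)\|\pa v\|_2\lesssim\delta^3t^{-5/4}.
\]
The right side is integrable in time, and $J^0\sim|\pa v|^2$ by \eqref{e1}. With \eqref{data} we obtain
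$E_m(t)\lesssim\eps^2+\delta^3$. Lemma \ref{lem:KS} and \eqref{source} then give
\begin{equation}\label{energy}
E_m(t)^{1/2}+\big\||\pa u|_m(t)\big\|_2\lesssim\eps+\delta^{3/2},\qquad2\le t\le\tau .
\end{equation}

\subsection{Conclusion}
The other part of $\delta$ is controlled by the next lemma, which is proved in Section 4.

\begin{lem}\label{lem:dual}
If $\delta(\tau)\le\delta_0$, then
\[
\|\Ga^{\le m+1}u(\tau)\|_2\lesssim\tau^{1/4}\Big(\sup_{2\le t\le\tau}E_m(t)^{1/2}+\delta(\tau)^2\Big).
\]
\end{lem}

Since $\delta(\cdot)$ is nondecreasing, the lemma applies at every time in $[2,\tau]$. Together with \eqref{energy} it proves
\eqref{boot}. By \eqref{data} we may also assume $\delta(2)\le C_0\eps$. If $\eps_0$ is small, \eqref{boot} shows that
$\delta(\tau)\le3C_0\eps$ implies $\delta(\tau)\le2C_0\eps$. As $\delta(\cdot)$ is continuous, $\delta(\tau)\le2C_0\eps$ throughout the
interval of existence. By \eqref{decay2} and the continuation criterion, the solution is global, and \eqref{goal} holds.

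Finally, let the data be as in the theorem, and let $u$ be the local solution on an interval $[2,\tau]$. By a slight dilation followed by
mollification, approximate the data in $H^{m+1}\times H^m$ by smooth data supported in the unit disk. Let $u_n$ be the corresponding
global solutions. The difference $w=u_n-u$ solves
\[
\square w-g^{kij}\pa_ku_n\,\pa_{ij}w=g^{kij}\pa_{ij}u\,\pa_kw .
\]
Here $\pa u_n$ is small, and $\pa^2u_n$, $\pa^2u$ are bounded uniformly in $n$. The basic energy inequality therefore gives $u_n\to u$ in
$C([2,\tau];H^1)$, and hence all derivatives converge as distributions. By weak lower semicontinuity, the bounds for $u_n$ hold for $u$ at
almost every time, and by continuity at every time. Thus $\delta(\tau)\le2C_0\eps$ for $u$ as well, so $u$ is global and satisfies
\eqref{goal}. Uniqueness is part of the local theory. \qed

\section{Estimate of $\|\Ga^{\le m+1}u\|_2$}

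We prove Lemma \ref{lem:dual}. Fix $z=\Ga^\al u$ with $|\al|\le m+1$. On $K_3$ the coefficients of the fields $\Ga$ are bounded. Hence,
using \eqref{hardy} when $|\al|=0$,
\begin{equation}\label{early}
\|z(t)\|_2\lesssim E_m(t)^{1/2},\qquad2\le t\le\min(3,\tau).
\end{equation}
We may therefore assume $\tau>3$. Let $y$ be the smooth solution on $[2,\tau]\times\R^2$ of the linear problem
\[
P^*y:=\pa_l(A^{jl}\pa_jy)=0,\qquad(y,\pa_ty)|_{t=\tau}=(0,z(\tau)).
\]
The function $y$ need not be supported in $K_\tau$, but only its values there will matter. Define
\[
a=(t\rho)^{1/4},\qquad
\|\varphi\|_Y^2=\iint_{K_\tau}a\Big(\frac{|\pa\varphi|^2}{t}+\frac{|T\varphi|^2}{\rho}\Big)\,dx\,dt .
\]

\subsection{The backward estimate}
We first show that
\begin{equation}\label{back}
\|y\|_Y+\|y\|_{L^2(K_3)}\lesssim\tau^{1/4}\|z(\tau)\|_2 .
\end{equation}
Apply Lemma \ref{lem:en} with $w=y$ and the null tensor $c^{lij}=2\gamma^{jil}$, which corresponds to $P^*$. Since $\pa_l\rho=-\om_l$,
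\[
\pa_l(aJ^l)=\frac a4\Big(\frac{J^0}{t}-\frac{\om_lJ^l}{\rho}\Big)+a\,\pa_lJ^l .
\]
By \eqref{e1}--\eqref{e3} and \eqref{decay2}, this differs from $\frac a4\big(t^{-1}|\pa y|^2+\rho^{-1}|Ty|^2\big)$ by at most
\[
C\delta a\Big(\frac{|\pa y|^2}{t}+\frac{|Ty|^2}{\rho}+\frac{|\pa y||Ty|}{(t\rho)^{1/2}}\Big).
\]
For small $\delta_0$ we conclude that
\[
\pa_l(aJ^l)\ge\frac a8\Big(\frac{|\pa y|^2}{t}+\frac{|Ty|^2}{\rho}\Big).
\]
Integrate over $K_\tau$, where $a$ is Lipschitz. On the bottom $t=2$ the outward flux is $-aJ^0\le0$. On the side $\rho=1$ the outward
normal is $\om/\sqrt2$ and $\pa u=0$, so $\om_lJ^l=-|Ty|^2\le0$ by \eqref{e2}. On the top $t=\tau$ we have $a\le\tau^{1/2}$ and
$|\pa y|=|z|$. Hence $\|y\|_Y^2\lesssim\tau^{1/2}\|z(\tau)\|_2^2$.

To bound $y$ itself, let $G=|\pa y|$ in $K_\tau$ and $G=0$ elsewhere. If $(t,x)\in K_3$, the ray $(\lambda t,\lambda x)$, $\lambda\ge1$, stays
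in $K_\tau$ until it reaches the top, where $y=0$. So $|y(t,x)|\lesssim\int_1^\infty G(\lambda t,\lambda x)\,d\lambda$. On the dilated set
$\lambda K_3$ we have $t\sim\rho\sim\lambda$, and thus $a/t\sim\lambda^{-1/2}$. Minkowski's inequality gives
\[
\|y\|_{L^2(K_3)}\lesssim\int_1^\infty\lambda^{-3/2}\|G\|_{L^2(\lambda K_3)}\,d\lambda
\lesssim\|y\|_Y\int_1^\infty\lambda^{-5/4}\,d\lambda .
\]
This proves \eqref{back}.

\subsection{The source term}
By \eqref{comm} with $n=m+1$ we have $Pz=\pa_lF^l$, where $F^l$ is a finite sum of terms
\[
c^{lij}\pa_if\,\pa_jh,\qquad f=\Ga^{\al_1}u,\quad h=\Ga^{\al_2}u,\quad|\al_1|+|\al_2|\le m+1,\quad|\al_1|,|\al_2|\le m,
\]
with $c$ null. We claim that every smooth $\varphi$ satisfies
\begin{equation}\label{F}
\iint_{K_\tau}|F^l\pa_l\varphi|\,dx\,dt\lesssim\delta^2\|\varphi\|_Y .
\end{equation}
Exchanging $i$ and $j$ if necessary, assume $|\al_2|\le|\al_1|$. Then $|\al_2|\le\lfloor\frac{m+1}2\rfloor\le m-2$, because $m\ge4$.
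By \eqref{decay}, \eqref{good} and $\rho\le t$,
\[
|\pa h|\lesssim\delta(t\rho)^{-1/2},\qquad|Th|\lesssim\delta t^{-1},\qquad|Tf|\lesssim t^{-1}\big(|\Ga^{\le1}f|+\rho|\pa f|\big).
\]
Let $U=|\pa\Ga^{\le m}u|+t^{-1/2}|\Ga^{\le m+1}u|$, so that $\|U(t)\|_2\lesssim\delta$. Since $1\le\rho\le t$, the last display gives
$|Tf||\pa h|+|\pa f||Th|\lesssim\delta t^{-1}U$. Hence, by \eqref{n1},
\[
|F^l\pa_l\varphi|\lesssim\delta\,t^{-1/2}U\Big(\frac{|T\varphi|}{\rho^{1/2}}+\frac{|\pa\varphi|}{t^{1/2}}\Big).
\]
As $a\ge t^{1/4}$, the Cauchy--Schwarz inequality bounds the left side of \eqref{F} by
\[
C\delta\,\|\varphi\|_Y\Big(\int_2^\tau t^{-5/4}\|U(t)\|_2^2\,dt\Big)^{1/2}\lesssim\delta^2\|\varphi\|_Y .
\]

\subsection{The pairing}
Fix a smooth function $\chi(t)$ with $\chi=0$ near $t=2$ and $\chi=1$ for $t\ge3$, and put $\varphi=\chi y$. Then
$P^*\varphi=[P^*,\chi]y$ vanishes for $t\ge3$. It is $O(|y|+|\pa y|)$ for $t\le3$, because $A$ and $\pa A$ are bounded. By \eqref{back},
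\begin{equation}\label{phi}
\|\varphi\|_Y+\|P^*\varphi\|_{L^2(K_3)}\lesssim\|y\|_Y+\|y\|_{L^2(K_3)}\lesssim\tau^{1/4}\|z(\tau)\|_2 .
\end{equation}
The equation $Pz=\pa_lF^l$ gives Green's identity
\[
\pa_l\Big(zA^{jl}\pa_j\varphi-\varphi\,(A^{lj}\pa_jz-F^l)\Big)=zP^*\varphi+F^l\pa_l\varphi .
\]
We integrate it over $[2,\tau]\times\R^2$. The functions $z$ and $F$ are supported in $K_\tau$, and $\varphi$ vanishes near $t=2$. At $t=\tau$ we
have $\varphi=0$, $\na\varphi=0$ and $\pa_t\varphi=z$. Therefore
\[
\int(A^{00}z^2)(\tau,x)\,dx=\iint_{K_3}zP^*\varphi\,dx\,dt+\iint_{K_\tau}F^l\pa_l\varphi\,dx\,dt .
\]
Since $A^{00}\ge\frac12$, the estimates \eqref{early}, \eqref{F} and \eqref{phi} give
\[
\|z(\tau)\|_2^2\lesssim\Big(\sup_{2\le t\le3}E_m(t)^{1/2}+\delta^2\Big)\,\tau^{1/4}\|z(\tau)\|_2 .
\]
This proves Lemma \ref{lem:dual}, and with it Theorem \ref{thm:main}. \qed

\end{document}
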